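\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\polyLog}{\mathrm{polyLog}(n)}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Asymptotic Normality of High Dimensional Regression $M$-Estimates:\\ A Short Proof for Fixed Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lei, Bickel and El Karoui proved that the coordinates of a regression M-estimate are asymptotically normal when the design is fixed and $p/n\to\kappa\in(0,1)$. We give a short, self-contained proof of their theorem. Two comparisons in Euclidean norm replace the leave-one-out expansion of the estimator. The variance is bounded from below by a reverse Poincar\'e inequality, which applies because the Hessian of each coordinate is dominated by its gradient. The argument dispenses with one of the five original assumptions and improves the total variation rate from $n^{-1/8}$ to $n^{-1/2}$, up to logarithmic factors. A counterexample shows that a bound on the means of the errors, which is tacit in the original theorem, cannot be omitted.
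\end{abstract}

\section{Introduction}

Consider the linear model $y=X\beta^*+\eps$, with a design matrix $X\in\R^{n\times p}$ whose rows are $x_i^T$, and with independent errors $\eps_1,\dots,\eps_n$. A convex loss $\rho$ defines the M-estimator
\[
\hat\beta=\arg\min_{\beta\in\R^p}\sum_{i=1}^n\rho(y_i-x_i^T\beta).
\]
Tests and confidence intervals for a coefficient $\beta_j^*$ rest on a normal approximation to $\hat\beta_j$. When $p$ grows slowly with $n$, such approximations go back to Huber \cite{huber}, Portnoy \cite{portnoy} and Mammen \cite{mammen}.

\subsection{Known Results in the Moderate $p/n$ Regime}

When $p/n\to\kappa\in(0,1)$, the estimator is typically inconsistent in Euclidean norm, and the classical linearization around $\beta^*$ is unavailable. Most results in this regime exploit randomness in $X$. They use leave-one-out analysis \cite{ekbbly,ek}, approximate message passing \cite{dm}, or Stein formulae for gaussian designs \cite{bz,bsz}. Recently, Louart \cite{louart} treated regularized estimators with independent random observations, taking a lower bound on the variance as a hypothesis.

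For a deterministic $X$, coordinate-wise asymptotic normality is the main theorem of Lei, Bickel and El Karoui \cite[Theorem 3.1]{lbe}. Theirs is the only earlier proof that we know of.

\subsection{Our Contributions}

We prove that theorem by a much shorter argument, which also gives a stronger statement.

\begin{theorem*}[Informal Version of Theorem \ref{thm:main}]
In the setting of \cite{lbe}, without their assumption \textbf{A}4 and without any condition on the limit of $p/n$, the standardized coordinates of interest of $\hat\beta$ are within total variation distance $\polyLog/\sqrt n$ of $N(0,1)$.
\end{theorem*}

Let $g$ be the gradient of $\hat\beta_j$ with respect to $\eps$. The Hessian of $\hat\beta_j$ has operator norm at most of order $\|g\|_\infty$, and Frobenius norm at most of order $\|g\|_2$. As in \cite{lbe}, the first fact reduces the theorem to an upper bound on $\|g\|_\infty$ and a lower bound on $\Var(\hat\beta_j)$. We simplify both.

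First, to bound $\|g\|_\infty$ it suffices to know that deleting the $j$-th predictor moves the residual vector by $\polyLog$ in Euclidean norm. This follows directly from the monotonicity of $\rho'$.

Second, the Frobenius bound forces $\Var(\hat\beta_j)$ to be comparable to $\E\|g\|_2^2$. This gives the variance bound for every design of full rank, with no leave-one-out argument.

The proof uses no lemma of \cite{lbe}. Its only outside inputs are the gaussian covariance identity, Parseval's identity for Hermite polynomials, and Stein's lemma.

\subsection{Outline of Paper}

Section \ref{sec:background} compares the proof with earlier work. Section \ref{sec:main} states the theorem and the counterexample. Section \ref{sec:proof} deduces the theorem from four short statements, which are proved in Appendix \ref{app:main}. The counterexample is verified in Appendix \ref{app:others}, and the three classical inputs are stated in Appendix \ref{app:misc}.

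\section{More Details on Background}\label{sec:background}

\subsection{The Original Argument}

Following El Karoui \cite{ek}, the proof in \cite[Appendix B]{lbe} constructs a surrogate $b_j=N_j/(\sqrt n\,\xi_j)$ from the fit without predictor $j$. It shows that $\hat\beta_j-b_j$ is of order $\polyLog/n$, and deduces that deleting the predictor moves each individual residual by $\polyLog/\sqrt n$. The gradient is then bounded by two perturbation steps, one of them for a matrix inverse. The variance bound passes from $\hat\beta_j$ to $b_j$, then to $N_j$ by concentration of $\xi_j$, and then to the trace of a covariance matrix by assumption \textbf{A}4. That trace is finally estimated by leaving out one observation.

None of these steps appears below. We keep three ideas from \cite{lbe}: the use of Chatterjee's second-order Poincar\'e inequality \cite{chatterjee}, the formulae for the first two derivatives of $\hat\beta_j$, and the comparison with the fit that omits predictor $j$, which originates in \cite{ekbbly,ek}.

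\subsection{Reverse Poincar\'e Inequalities}

Variance bounds that involve higher derivatives are classical; see Houdr\'e and P\'erez-Abreu \cite{hpa}. Schulte and Trapp \cite{st} showed that the Poincar\'e inequality for Poisson functionals can be reversed when the second derivative is dominated by the first, and noted that their argument also covers gaussian functionals; see also \cite{lp}. We use their idea in \eqref{eq:reverse}. Our errors are nonlinear functions of gaussian variables, and the derivatives of these functions may vanish. We deal with this by the covariance bound \eqref{eq:cov}, a gaussian instance of the asymmetric Brascamp--Lieb inequality of Menz and Otto \cite{mo}. Both inequalities are derived where they are used.

\section{Main Results}\label{sec:main}

\subsection{Notation}

Throughout, $X$ has full column rank. By equivariance we take $\beta^*=0$, so that $y=\eps$. Let $\psi=\rho'$; scalar functions act on vectors entrywise. The $j$-th column of $X$ is $X_j$, the remaining columns form $X_{[j]}$, and $\hat\beta_{[j]}$ is the M-estimator for the design $X_{[j]}$. The two residual vectors and their first-order conditions are
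\begin{equation}\label{eq:foc}
R=\eps-X\hat\beta,\quad X^T\psi(R)=0;\qquad
r_{[j]}=\eps-X_{[j]}\hat\beta_{[j]},\quad X_{[j]}^T\psi(r_{[j]})=0.
\end{equation}
Put $D=\diag(\psi'(R))$, $D_{[j]}=\diag(\psi'(r_{[j]}))$ and
\[
G=I-X(X^TDX)^{-1}X^TD,\qquad
G_{[j]}=I-X_{[j]}(X_{[j]}^TD_{[j]}X_{[j]})^{-1}X_{[j]}^TD_{[j]}.
\]
Let $\lambda_-$ and $\lambda_+$ be the extreme eigenvalues of $X^TX/n$. With $e_j$ a canonical basis vector, set
\[
\omega_j=e_j^T(X^TX)^{-1}e_j\le\frac1{n\lambda_-},\qquad
\sigma^2=\min_i\Var(\eps_i),\qquad \mu_n=\max_i|\E\eps_i|.
\]
The symbol $\polyLog$ stands for a factor bounded by a fixed power of $\log n$.

\subsection{Technical Assumptions and Main Result}

Let $J_n\subset\{1,\dots,p\}$ index the coordinates of interest. Define $h_{j,0}=\psi(r_{[j]})$, $h_{j,1,i}=G_{[j]}^Te_i$ and $Q_j=\Cov(h_{j,0})$, and let
\[
\Delta_C=\max_{j\in J_n}\max\left\{\frac{|h_{j,0}^TX_j|}{\|h_{j,0}\|_2},\ \max_{i\le n}\frac{|h_{j,1,i}^TX_j|}{\|h_{j,1,i}\|_2}\right\},
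\]
where $0/0=0$. The five assumptions of \cite{lbe} are as follows.

\begin{itemize}
\item[\textbf{A}1] $\rho(0)=\psi(0)=0$, and $K_0\le\psi'\le K_1$ and $|\psi''|\le K_2\sqrt{\psi'}$ on $\R$, where $K_0>0$ and $K_0^{-1},K_1,K_2=O(\polyLog)$.
\item[\textbf{A}2] $\eps_i=u_i(W_i)$ for $W\sim N(0,I_n)$ and smooth $u_i$ with $|u_i'|\le c_1$ and $|u_i''|\le c_2$, where $c_1,c_2,\sigma^{-1}=O(\polyLog)$.
\item[\textbf{A}3] $\lambda_+,\lambda_-^{-1}=O(\polyLog)$.
\item[\textbf{A}4] $\max_{j\in J_n}\tr(Q_j)/(X_j^TQ_jX_j)=O(\polyLog)$.
\item[\textbf{A}5] $\E\Delta_C^8=O(\polyLog)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Under assumptions \textbf{A}1, \textbf{A}2, \textbf{A}3 and \textbf{A}5,
\[
\max_{j\in J_n}\dTV\left(\mathcal L\left(\frac{\hat\beta_j-\E\hat\beta_j}{\sqrt{\Var(\hat\beta_j)}}\right),N(0,1)\right)
=O\left(\frac{(1+\mu_n)\,\polyLog}{\sqrt n}\right).
\]
\end{theorem}

\subsubsection{Discussion of Assumptions}

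In \cite{lbe}, assumption \textbf{A}2 is taken to imply that the errors are $c_1^2$-sub-gaussian, with $\E|\eps_i|^k=O(c_1^k)$; see Section 3.2.1 and Appendix B.3 there. This presupposes $\mu_n=O(\polyLog)$. In that case our bound is $O(\polyLog/\sqrt n)$, so Theorem \ref{thm:main} contains \cite[Theorem 3.1]{lbe}, whose proof gives $O(\polyLog/n^{1/8})$. Our bound still tends to zero if $\mu_n=O(n^{1/2-\delta})$ for some $\delta>0$. Assumption \textbf{A}4, the bound on $\lambda_+$ and the convergence of $p/n$ are not used.

\subsubsection{A Remark on Nuisance Parameters}

The proof uses \textbf{A}3 only through $\max_{j\in J_n}\omega_j=O(\polyLog/n)$. The $J_n\times J_n$ block of $(X^TX)^{-1}$ is $(n\hat\Sigma_{J_n})^{-1}$, where $\hat\Sigma_{J_n}$ is the Schur complement of the nuisance block in $X^TX/n$. It is therefore enough that $\lambda_{\min}(\hat\Sigma_{J_n})^{-1}=O(\polyLog)$. After any redundant nuisance columns are discarded, this gives \cite[Corollary 3.3]{lbe} as well.

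\subsection{A Counterexample}

Assumption \textbf{A}2, read literally, does not restrict the means. The next result shows that a restriction is necessary, even under \textbf{A}4, and that the exponent $1/2$ above is the right one. It plays no part in the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:counter}
There is a sequence of models satisfying \textbf{A}1--\textbf{A}5, with $J_n=\{1\}$, $p/n\to1/4$ and $\mu_n=O(\sqrt n)$, in which the standardized $\hat\beta_1$ has a non-gaussian limit.
\end{proposition}

\section{Proof of the Main Result}\label{sec:proof}

We write $a\lesssim b$ if $a\le Cb$, where $C$ is a universal polynomial in $K_0^{-1},K_1,K_2,c_1,c_2,\sigma^{-1}$. Under \textbf{A}1 and \textbf{A}2, such a $C$ is $O(\polyLog)$, uniformly in $j$.

We start from a version of the second-order Poincar\'e inequality for Lipschitz functions.

\begin{proposition}[after Chatterjee \cite{chatterjee}]\label{prop:sopi}
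Let $F:\R^n\to\R$ be twice differentiable, with bounded Hessian and $\|\nabla F\|_2\le\ell$. Let $W\sim N(0,I_n)$ and $V=\Var(F(W))>0$. Then $Z=(F(W)-\E F(W))/\sqrt V$ satisfies
\[
\dTV(\mathcal L(Z),N(0,1))\le\frac{4\ell}{V}\left(\E\|\nabla^2F(W)\|_{\op}^2\right)^{1/2}.
\]
\end{proposition}

Fix $j$, and write $\hat\beta_j=f(\eps)$ and $g=\nabla f(\eps)$. The next two lemmas are deterministic: they hold for every $\eps\in\R^n$.

\begin{lemma}\label{lem:deriv}
Under \textbf{A}1, $f$ is twice differentiable and $g=DX(X^TDX)^{-1}e_j$. With $L=K_1K_2K_0^{-3/2}$,
\[
\frac{K_0}{K_1}\omega_j\le\|g\|_2^2\le\frac{K_1}{K_0}\omega_j,\qquad
\|\nabla^2f\|_{\op}\le L\|g\|_\infty,\qquad
\|\nabla^2f\|_{\mathrm F}\le L\|g\|_2 .
\]
\end{lemma}

\begin{lemma}\label{lem:sup}
Under \textbf{A}1, for $j\in J_n$,
\[
\|g\|_\infty\lesssim\omega_j\Delta_C\left(1+\sqrt{\omega_j}\,\Delta_C\|\eps\|_2\right).
\]
\end{lemma}

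Now regard $\hat\beta_j$ as the function $F(W)=f(u_1(W_1),\dots,u_n(W_n))$. With $U=\diag(u_i'(W_i))$, the chain rule gives $\nabla F=Ug$ and $\nabla^2F=U(\nabla^2f)U+\diag(u_i''(W_i)g_i)$. By Lemma \ref{lem:deriv},
\begin{equation}\label{eq:F}
\|\nabla F\|_2\le c_1\|g\|_2\lesssim\sqrt{\omega_j},\qquad
\|\nabla^2F\|_{\op}\lesssim\|g\|_\infty,\qquad
\|\nabla^2F\|_{\mathrm F}\lesssim\|g\|_2 .
\end{equation}
In particular, the first two derivatives of $F$ are bounded. The Frobenius bounds lead to the last ingredient.

\begin{lemma}\label{lem:var}
Under \textbf{A}1 and \textbf{A}2, $\Var(\hat\beta_j)\gtrsim\omega_j$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $j\in J_n$, and let $d_j$ be the distance to be bounded. Proposition \ref{prop:sopi}, \eqref{eq:F} and Lemma \ref{lem:var} give the first inequality below. Lemma \ref{lem:sup} and the Cauchy--Schwarz inequality give the second:
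\[
d_j\lesssim\frac{(\E\|g\|_\infty^2)^{1/2}}{\sqrt{\omega_j}}
\lesssim\sqrt{\omega_j}\,(\E\Delta_C^2)^{1/2}+\omega_j\,(\E\Delta_C^8)^{1/4}\,(\E\|\eps\|_2^4)^{1/4}.
\]
Since $u_i$ is $c_1$-Lipschitz, $|\eps_i|\le\mu_n+c_1(|W_i|+1)$. Hence $\E\|\eps\|_2^4\le n\sum_i\E\eps_i^4\lesssim n^2(1+\mu_n)^4$. The theorem follows from $\omega_j\le1/(n\lambda_-)$, \textbf{A}3 and \textbf{A}5.
\end{proof}

\section{Conclusion}

Coordinate-wise asymptotic normality for fixed designs can be proved without constructing an approximation to the estimator. Under \textbf{A}1 and \textbf{A}2, the variance bound holds for every design of full rank. Conditions on the design are needed only to ensure that no single observation has a large influence on $\hat\beta_j$. As in \cite{lbe}, the loss must be smooth and strongly convex, and we do not address estimation of the variance.

\appendix
\begin{center}\Large\textbf{APPENDIX}\end{center}

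\section{Proofs of the Results in Section \ref{sec:proof}}\label{app:main}

\subsection{Controlling Gradient and Hessian}

The matrices $D^{1/2}GD^{-1/2}$ and $D_{[j]}^{1/2}G_{[j]}D_{[j]}^{-1/2}$ are orthogonal projections, so
\begin{equation}\label{eq:G}
\|G\|_{\op}^2\le K_1/K_0,\qquad\|G_{[j]}\|_{\op}^2\le K_1/K_0 .
\end{equation}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:deriv}}]
The implicit function theorem, applied to $X^T\psi(\eps-X\hat\beta)=0$, shows that $\hat\beta$ has Jacobian $(X^TDX)^{-1}X^TD$ and that $R$ has Jacobian $G$. These are again differentiable in $\eps$, because $\psi'$ is differentiable. The formula for $g$ follows. So do the bounds on $\|g\|_2$, since $K_0I\preceq D\preceq K_1I$ and
\begin{equation}\label{eq:alpha}
\alpha:=g^TD^{-1}g=e_j^T(X^TDX)^{-1}e_j\in[\omega_j/K_1,\ \omega_j/K_0].
\end{equation}
Differentiating $X^T\psi(R)=0$ along $a\in\R^n$ and then along $b\in\R^n$ gives
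\[
X^TDX\,\partial_b\partial_a\hat\beta=\sum_{i=1}^nx_i\,\psi''(R_i)(Ga)_i(Gb)_i .
\]
Multiply by $e_j^T(X^TDX)^{-1}$ and use $e_j^T(X^TDX)^{-1}x_i=g_i/\psi'(R_i)$ to obtain
\[
\nabla^2f=G^T\diag\left(\frac{\psi''(R_i)}{\psi'(R_i)}\,g_i\right)G .
\]
Both Hessian bounds follow from \eqref{eq:G} and $|\psi''/\psi'|\le K_2/\sqrt{K_0}$.
\end{proof}

\subsection{Upper Bound of $\|g\|_\infty$}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:sup}}]
Write $r=r_{[j]}$. We first compare $r$ with $R$. By \textbf{A}1, $\psi(x)^2\le K_1x\psi(x)$. Together with \eqref{eq:foc}, this gives $\|\psi(r)\|_2^2\le K_1\psi(r)^Tr=K_1\psi(r)^T\eps$, so $\|\psi(r)\|_2\le K_1\|\eps\|_2$. Next, $r-R=X\theta$ for some $\theta\in\R^p$, and
\[
|\theta_j|=|e_j^T(X^TX)^{-1}X^T(r-R)|\le\sqrt{\omega_j}\,\|r-R\|_2 .
\]
By $\psi'\ge K_0$, \eqref{eq:foc} and the definition of $\Delta_C$,
\[
K_0\|r-R\|_2^2\le(\psi(r)-\psi(R))^TX\theta=\theta_j\,\psi(r)^TX_j
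\le\sqrt{\omega_j}\,\|r-R\|_2\cdot\Delta_CK_1\|\eps\|_2 .
\]
Therefore
\begin{equation}\label{eq:resid}
\|r-R\|_2\lesssim\sqrt{\omega_j}\,\Delta_C\|\eps\|_2 .
\end{equation}

We now compare the residuals of the weighted least-squares regressions of $X_j$ on $X_{[j]}$, with weights $D_{[j]}$ and $D$. With $\alpha$ as in \eqref{eq:alpha}, these are
\[
v=G_{[j]}X_j,\qquad w=\alpha^{-1}X(X^TDX)^{-1}e_j .
\]
Indeed, each is $X_j$ plus a combination of the other columns, and $X_{[j]}^TD_{[j]}v=X_{[j]}^TDw=0$. Thus $z=w-v$ lies in the column space of $X_{[j]}$, and $z^TD_{[j]}v=z^TDw=0$. Since $|\psi''|\le K_2\sqrt{K_1}$,
\[
K_0\|z\|_2^2\le z^TDz=z^T(D_{[j]}-D)v\le\|z\|_2\cdot K_2\sqrt{K_1}\,\|r-R\|_2\,\|v\|_\infty .
\]
It follows that
\begin{equation}\label{eq:w}
\|w\|_\infty\le\|v\|_\infty+\|z\|_2\lesssim\|v\|_\infty\,(1+\|r-R\|_2).
\end{equation}
Finally, $v_i=h_{j,1,i}^TX_j$, so $\|v\|_\infty\le\Delta_C\|G_{[j]}\|_{\op}\lesssim\Delta_C$ by \eqref{eq:G}. Also $g=\alpha Dw$, so $\|g\|_\infty\lesssim\omega_j\|w\|_\infty$ by \eqref{eq:alpha}. Combining these two bounds with \eqref{eq:resid} and \eqref{eq:w} proves the lemma.
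\end{proof}

\subsection{Lower Bound of $\Var(\hat\beta_j)$}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:var}}]
Let $\Gamma=\E\|g\|_2^2$ and $\mathcal E=\E\|\nabla F\|_2^2\le c_1^2\Gamma$. With $s_k$ as in Proposition \ref{prop:hermite}, the Cauchy--Schwarz inequality and \eqref{eq:F} give
\begin{equation}\label{eq:reverse}
\mathcal E^2=\Big(\sum_{k\ge1}ks_k\Big)^2\le\sum_{k\ge1}s_k\sum_{k\ge1}k^2s_k
=\Var(\hat\beta_j)\left(\mathcal E+\E\|\nabla^2F\|_{\mathrm F}^2\right)\lesssim\Var(\hat\beta_j)\,\Gamma .
\end{equation}
As $\Gamma\gtrsim\omega_j$ by Lemma \ref{lem:deriv}, it remains to show that $\mathcal E\gtrsim\Gamma$.

Fix $i$, and consider $a=u_i'(W_i)^2$ and $b=g_i^2$. Both are Lipschitz functions of $W$, by \textbf{A}2 and Lemma \ref{lem:deriv}, and $ab=(\partial_iF)^2$. The function $a$ depends only on $W_i$, with derivative bounded by $2c_1c_2$. Moreover $\partial b/\partial W_i=2g_iu_i'(W_i)\,\partial_{ii}f=2\,\partial_iF\,\partial_{ii}f$. Proposition \ref{prop:cov} therefore yields
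\begin{equation}\label{eq:cov}
|\Cov(a,b)|\le4c_1c_2\,\E|\partial_iF\,\partial_{ii}f| .
\end{equation}
By the Poincar\'e inequality, $\E a\ge\Var(\eps_i)\ge\sigma^2$. Hence
\[
\sigma^2\,\E g_i^2\le\E a\,\E b\le\E(\partial_iF)^2+4c_1c_2\,\E|\partial_iF\,\partial_{ii}f| .
\]
Sum over $i$, and apply the Cauchy--Schwarz inequality with $\sum_i(\partial_{ii}f)^2\le\|\nabla^2f\|_{\mathrm F}^2\le L^2\|g\|_2^2$:
\[
\sigma^2\Gamma\le\mathcal E+4c_1c_2L\sqrt{\mathcal E\Gamma}\le c_1(1+4c_2L)\sqrt{\mathcal E\Gamma}.
\]
Thus $\mathcal E\gtrsim\Gamma$.
\end{proof}

\subsection{The Second-Order Poincar\'e Inequality}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:sopi}}]
The argument is that of \cite{chatterjee}. In the notation of Proposition \ref{prop:cov}, let $T_t=\nabla F(W)^T\nabla F(W^t)$, so that $V=\int_0^1\E T_t\,dt$. For $\phi\in C^1(\R)$ with $|\phi'|\le2$, the same proposition applied to $\Cov(\phi(Z),Z)$ gives
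\[
\big|\E[Z\phi(Z)-\phi'(Z)]\big|=\frac1V\left|\int_0^1\E\big[\phi'(Z)(T_t-\E T_t)\big]\,dt\right|
\le\frac2V\sup_t\sqrt{\Var(T_t)} .
\]
Both $W$ and $W^t$ are $1$-Lipschitz functions of $(W,W')$. The gradient of $T_t$ with respect to $(W,W')$ therefore has norm at most $\ell\,\|\nabla^2F(W)\|_{\op}+\ell\,\|\nabla^2F(W^t)\|_{\op}$. Since $W^t$ has the law of $W$, the Poincar\'e inequality on $\R^{2n}$ gives $\Var(T_t)\le4\ell^2\,\E\|\nabla^2F(W)\|_{\op}^2$. Proposition \ref{prop:stein} completes the proof.
\end{proof}

\section{Proof of Other Results}\label{app:others}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:counter}}]
Fix a smooth $\psi$ with $1\le\psi'\le2$, such that $\psi(x)=x$ for $x\le5$ and $\psi(x)=2x-6$ for $x\ge7$. For $m\ge4$, let $n=4m+1$ and $p=m+2$. Divide the rows into a row labelled $0$, two sets $A$ and $B$ of size $m$, and $m$ pairs. The first two columns and the error means are
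\[
\begin{array}{c|cccc}
 & \text{row }0 & A & B & \text{each pair}\\ \hline
X_1 & 0 & 1 & -2 & (0,0)\\
X_2 & \sqrt m & 1 & 1 & (0,0)\\
\E\eps & -3\sqrt m & 8 & -11 & (\sqrt m,-\sqrt m)
\end{array}
\]
Each pair has a column of its own, equal to $\sqrt m$ on that pair and to $0$ elsewhere. Let $\eps_i=\E\eps_i+\eta_i$, where $\eta_i=2\Phi(W_i)-1$ is uniform on $[-1,1]$, and let $S_A$ and $S_B$ be the sums of the $\eta_i$ over $A$ and $B$. The matrix $X^TX/m$ is block diagonal, with blocks $\left(\begin{smallmatrix}5&-1\\-1&3\end{smallmatrix}\right)$ and $2I_m$. So \textbf{A}1--\textbf{A}3 hold. The pairs do not affect the first two coefficients.

\emph{Failure of normality.} The first two least-squares coefficients are
\[
6+\frac{\sqrt m\,\eta_0+4S_A-5S_B}{14m}\in[5,7],\qquad
\frac{5\sqrt m\,\eta_0+6S_A+3S_B}{14m}\in[-1,1].
\]
Their residuals on $\{0\}\cup A\cup B$ are at most $5$, where $\psi$ is the identity. These coefficients therefore solve \eqref{eq:foc}, and equal $\hat\beta_1$ and $\hat\beta_2$. The variable $14\sqrt m\,(\hat\beta_1-6)$ has mean $0$ and variance $14$. It converges in law to the sum of $\eta_0$ and an independent $N(0,41/3)$ variable. This limit has a non-zero fourth cumulant, so it is not gaussian.

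\emph{Assumptions \textbf{A}4 and \textbf{A}5.} When $X_1$ is deleted, the coefficient of $X_2$ is
\[
-1+\frac{\sqrt m\,\eta_0+2S_A+S_B}{4m}\in[-2,0].
\]
Indeed, this value gives residuals that are at least $7$ on $A$ and at most $0$ on $\{0\}\cup B$, and \eqref{eq:foc} follows by substitution. Consequently $D_{[1]}$ equals $2$ on $A$ and $1$ on $\{0\}\cup B$, and
\[
h_{1,0}^TX_1=32m+2S_A-2S_B,\qquad X_{[1]}^TD_{[1]}X_1=0 .
\]
The first identity gives $X_1^TQ_1X_1=8m/3$. The Poincar\'e inequality and \eqref{eq:G} give $\tr(Q_1)\le c_1^2\,\E\|D_{[1]}G_{[1]}\|_{\mathrm F}^2=O(n)$. So \textbf{A}4 holds.

The two residuals in each pair differ by at least $2\sqrt m-2\ge\sqrt m$. Hence $\|h_{1,0}\|_2^2\ge\|r_{[1]}\|_2^2\ge m^2/2$, while $|h_{1,0}^TX_1|\le36m$. The second identity gives $G_{[1]}X_1=X_1$, that is, $h_{1,1,i}^TX_1=X_{i1}$. This vanishes unless $i\in A\cup B$, in which case $\|h_{1,1,i}\|_2\ge(G_{[1]})_{ii}\ge1-2/(4m)\ge1/2$. Thus $\Delta_C\le36\sqrt2$, and \textbf{A}5 holds.
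\end{proof}

\section{Miscellaneous}\label{app:misc}

The following classical facts are used without proof. Here $W$ and $W'$ are independent standard gaussian vectors of the same, arbitrary, dimension.

\begin{proposition}[covariance identity; see \cite{bgh}]\label{prop:cov}
Let $W^t=tW+\sqrt{1-t^2}\,W'$. For Lipschitz functions $a$ and $b$,
\[
\Cov(a(W),b(W))=\int_0^1\E\big[\nabla a(W)^T\nabla b(W^t)\big]\,dt .
\]
In particular, the Poincar\'e inequality $\Var(a(W))\le\E\|\nabla a(W)\|_2^2$ holds.
\end{proposition}

\begin{proposition}[Parseval's identity; see {\cite[Chapters 1--2]{np}}]\label{prop:hermite}
Let $F$ and $\nabla F$ be Lipschitz, and let $s_k$ be the squared $L^2$ norm of the part of degree $k$ in the Hermite expansion of $F(W)$. Then
\[
\Var(F(W))=\sum_{k\ge1}s_k,\quad
\E\|\nabla F(W)\|_2^2=\sum_{k\ge1}ks_k,\quad
\E\|\nabla^2F(W)\|_{\mathrm F}^2=\sum_{k\ge1}k(k-1)s_k .
\]
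\end{proposition}

\begin{proposition}[Stein's lemma; see {\cite[Chapter 3]{np}}]\label{prop:stein}
For a square-integrable random variable $Z$,
\[
\dTV(\mathcal L(Z),N(0,1))\le\sup\left\{\big|\E[Z\phi(Z)-\phi'(Z)]\big|:\ \phi\in C^1(\R),\ |\phi'|\le2\right\}.
\]
\end{proposition}

\end{document}
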